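# Graph transformers and graded modal logic: a short proof without acyclic covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahvonen, Funk, Heiman, Kuusisto and Lutz proved that a first-order vertex property is computed by a real-valued GPS-network if and only if it is definable in graded modal logic with the global modality. Their proof uses Gaifman's theorem, finite groups of large girth, two auxiliary two-way bisimulation games and a history construction. We give a short proof whose only outside ingredient is the Ehrenfeucht–Fraïssé theorem. It also gives optimal bounds on modal depth and counting thresholds, and shows that step activations are needed only in the classification head.

## 1. Introduction

GPS-networks combine message passing with global attention. GML+G is graded modal logic with the non-counting global modality. Both are defined in Section 2. We reprove the main theorem of [1, Section 3].

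**Theorem 1** (Ahvonen et al. [1]). *For a first-order definable vertex property of finite labelled directed graphs, the following are equivalent:*

- *it is definable in GML+G;*
- *it is computed by a soft-attention GPS-network over the reals;*
- *it is computed by an average hard-attention GPS-network over the reals.*

The floating-point results of [1] are independent of this theorem and are not treated here.

### Previous work

Van Benthem [3] identified modal logic with the bisimulation-invariant fragment of first-order logic (FO). Rosen [12] proved this over finite structures. Otto gave an elementary proof [8] and a graded version [10], which Barceló et al. [2] used to characterise message-passing networks.

The global modality is harder, because the neighbourhoods of all vertices matter at once. Otto [9] handled the ungraded case with finite locally acyclic covers. The proof in [1] extends his method. It shows that an FO formula invariant under *global-ratio graded bisimilarity* is equivalent to a GML+G formula, in four stages:

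1. Gaifman's theorem makes the formula local.
2. Edge subdivision and a product with a Cayley graph of large girth remove short cycles. Lemma 35 of [9] then gives invariance under a two-way counting game.
3. A blow-up indexed by words passes to a second two-way game, which does not count predecessors.
4. A construction indexed by "history choices" removes the backward moves.

Each construction has to preserve the proportions of all bisimulation types.

To my knowledge this is the simplest proof so far. Recent surveys also use the upgrade to two-way bisimilarity [11] and global-ratio bisimilarity [6]. Funk and Kojelis [5] characterise networks with global readout when degrees or local aggregation are bounded. Theorem 1 assumes neither bound.

### What is new

A *cover* is a surjective, label-preserving map $\pi\colon H\to G$ that sends the successors of each vertex $u$ bijectively onto the successors of $\pi(u)$. Nothing is required of predecessors. (These are the surjective opfibrations of [4].) A cover is *uniform* if all its fibres have the same size. A vertex property $f$ is *invariant* under $\pi$ if $f(H,u)=f(G,\pi(u))$ for all $u$.

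**Theorem 2.** *Let $\varphi(x)$ be an FO formula of quantifier rank at most $q$, where $q\ge1$, that is invariant under uniform covers of finite graphs. Then, over finite graphs, $\varphi$ is equivalent to a Boolean combination of formulas $\psi$ and $\langle\mathsf G\rangle\psi$, where each $\psi$ is a graded modal formula of depth at most $2^q-1$ with thresholds at most $q$.*

This implies the invariance theorem of [1], and both bounds are optimal (Section 6). The main contribution is the proof, which rests on two ideas.

- **Proportions can be discarded at the start.** Adding twin vertices that FO cannot count makes any cover uniform (Lemma 3).
- **Short cycles need not be removed.** Adding one vertex with no incoming edges is harmless if its modal type already occurs (Lemma 6). Repeating this, we stack layers of a graph $H$ on top of a graph $G$. The middle of the stack looks like the product of $H$ with a directed cycle, and that product covers $H$ (Lemma 7).

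The proof uses no Gaifman normal form, groups of large girth, two-way bisimulations or histories.

Some ingredients are known, and I reprove them. Lemma 4 is a game version of [9, Proposition 19], with a strategy adapted from [8]. Partial unravellings and Lemma 5 follow [8, 10]. The simulation of graded modal formulas by message passing follows [2]. Lemma 7 is inspired by the classical locality proof that connectivity is not first-order definable (see [7]).

## 2. Definitions

**Graphs.** Fix a finite set $\Pi$. A *graph* is a finite nonempty directed graph, with loops allowed, in which each vertex is labelled by a subset of $\Pi$. We write $G+H$ for disjoint union. Distances ignore the direction of edges. The *$d$-ball* of $v$ is the subgraph induced by the vertices within distance $d$ of $v$, with $v$ distinguished.

**First-order logic.** Formulas use equality, the edge relation and a unary predicate for each $p\in\Pi$. We write $\varphi(G,v)$ for the truth value of $\varphi$ at $v$ in $G$. The Ehrenfeucht–Fraïssé theorem [7] says that Duplicator wins the $k$-round game from two pebbled tuples exactly when they satisfy the same formulas of quantifier rank at most $k$. This equivalence is written $\equiv_k$.

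**Modal logic.** GML+G has the grammar
$$\psi::=\top\mid p\mid\neg\psi\mid\psi\wedge\psi\mid\Diamond_{\ge k}\psi\mid\langle\mathsf G\rangle\psi .$$
The formula $\Diamond_{\ge k}\psi$ holds at $v$ if at least $k$ successors of $v$ satisfy $\psi$, and $k$ is its *threshold*. The formula $\langle\mathsf G\rangle\psi$ holds if some vertex of the graph satisfies $\psi$. *Graded modal formulas* are those without $\langle\mathsf G\rangle$. Their *depth* is the nesting depth of diamonds.

**Networks.** As in [1], a GPS-network first applies a multilayer perceptron (MLP) to the label of each vertex $v$, giving a feature vector $x_v\in\mathbb R^d$. Each of its finitely many layers then computes
$$y_v=\big(x_v+\mathrm{SA}(x)_v\big)+\big(x_v+\mathrm{COM}(x_v,m_v)\big)$$
and replaces $x_v$ by $y_v+\mathrm{FF}(y_v)$. Here COM and FF are MLPs. The vector $m_v$ results from applying an aggregation function to the multiset of features of the successors of $v$.

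The module SA concatenates the outputs of its attention heads and multiplies by a matrix $W_O$. A head of dimension $d_h$ has scores $s(v,w)=\langle x_vW_Q,\,x_wW_K\rangle/\sqrt{d_h}$. Its output at $v$ is
$$\frac{\sum_w\omega(v,w)\,x_wW_V}{\sum_w\omega(v,w)},\tag{1}$$
where $w$ ranges over all vertices. For soft attention, $\omega(v,w)=e^{s(v,w)}$. For average hard attention, $\omega(v,w)$ is $1$ if $w$ maximises $s(v,\cdot)$ and $0$ otherwise.

Finally a *classification head* maps each $x_v$ to $0$ or $1$. This is an MLP that may use the step function, which is $1$ on positive numbers and $0$ elsewhere.

## 3. Three games

In Sections 3 and 4, $\varphi$ and $q$ are as in Theorem 2, and
$$r=2^{q-1}-1,\qquad R=2^q-1=2r+1 .$$

### Twins

**Lemma 3.** *The formula $\varphi$ is invariant under all covers.*

*Proof.* Let $\pi\colon H\to G$ be a cover. A *twin* of $h\in H$ is a new vertex with the label and successors of $h$, and with no incoming edges. Sending twins to their originals is a cover onto $H$.

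Let $H'$ be $H$ with $q$ twins added for every vertex. Then $H'\to H$ is uniform. The fibres of $\pi$ are nonempty, so adding further twins gives a graph $H''$ for which the composite cover $H''\to H\to G$ is uniform.

For $u\in H$ we have $(H',u)\equiv_q(H'',u)$. Indeed, Duplicator copies moves in $H$ and answers an unpebbled twin of $h$ with an unpebbled twin of $h$. Hence
$$\varphi(H,u)=\varphi(H',u)=\varphi(H'',u)=\varphi(G,\pi(u)).\qquad\blacksquare$$

### Locality

The *view* of a vertex is the $\equiv_{q-1}$-class of its $r$-ball. Its *wide view* is the $\equiv_q$-class of its $R$-ball.

**Lemma 4.** *Suppose that $a\in A$ and $b\in B$ have the same wide view, and that the same views occur in $A$ and $B$. Then $\varphi(A,a)=\varphi(B,b)$.*

*Proof.* By invariance we may replace each graph by $q+1$ disjoint copies of itself. We show that Duplicator then wins the $q$-round game from $(a,b)$.

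She sorts the pebbled pairs into clusters. The first pair of a cluster is its *centre*, and the initial cluster has centre $(a,b)$. In each cluster she follows a winning strategy on the two balls around its centre. For the initial cluster this is a $q$-round strategy on the $R$-balls. For the others it is a $(q-1)$-round strategy on the $r$-balls. She maintains this condition:

> After round $i$, pebbles of different clusters are more than $2^{q-i}$ apart, in both graphs.

Let Spoiler play $u$ in round $i$, and put $d=2^{q-i}$.

*Case 1: $u$ is within distance $d$ of a pebble $e$.* Then $u$ joins the cluster of $e$, and Duplicator answers with the vertex $u'$ given by that cluster's strategy.

The move is inside the cluster's ball, and so is a shortest path from $e$ to $u$. This is because the values of $d$ sum to $R$ over rounds $1,\dots,q$, and to $r$ over rounds $2,\dots,q$, the only rounds in which a later cluster can grow.

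"Distance at most $2^{q-i}$" is expressible with quantifier rank $q-i$, by repeatedly quantifying a midpoint. The strategy has at least $q-i$ rounds left, so $u'$ is within $d$ of the partner of $e$. The other clusters were more than $2d$ from $e$ and its partner, so they are more than $d$ from $u$ and $u'$.

*Case 2: $u$ is more than $d$ from every pebble.* Duplicator answers with a vertex of the same view in an unpebbled copy. This pair is the centre of a new cluster.

At the end each cluster is a partial isomorphism, and different clusters are neither overlapping nor adjacent. So their union is a partial isomorphism. $\blacksquare$

### Trees

The *$j$-type* of a vertex is the set of graded modal formulas of depth at most $j$, with thresholds at most $q$, that hold at it. By induction on $j$, there are finitely many such formulas up to equivalence. So there are finitely many $j$-types, and each is defined by one such formula.

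*Type* will mean $R$-type. The type of $v$ depends only on the part of the graph reachable from $v$. The semantics of $\Diamond_{\ge k}$ gives two further facts.

- **(T1)** Two vertices of the same $(j+1)$-type have, for each $j$-type, either equally many successors of that $j$-type or at least $q$ each.
- **(T2)** Two vertices have the same type if they have the same label and there is a type-preserving bijection between their successors.

For $v\in G$, define the rooted *partial unravelling* $U_j(v)$ as follows. The graph $U_0(v)$ is the subgraph reachable from $v$ along directed paths, rooted at $v$. The graph $U_{j+1}(v)$ has a new root labelled like $v$, with an edge to the root of a separate copy of $U_j(w)$ for each successor $w$ of $v$.

Sending each vertex to the vertex it copies gives a cover $G+U_j(v)\to G$ that takes the root to $v$. The *level* of a vertex of $U_j(v)$ is its distance from the root.

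**Lemma 5.** *Let $v\in G$ and $w\in H$ have the same type, and put $P=U_{R+1}(v)$ and $Q=U_{R+1}(w)$.*

*(a) The roots of $P$ and $Q$ have the same wide view.*

*(b) The view of every vertex of $P$ of level at most $r$ occurs in $Q$.*

*Proof.* The $R$-balls of the roots are trees. Colour each vertex of level $i\le R$ by the $(R-i)$-type of the vertex it copies. The two roots get the same colour.

In the $q$-round game on these trees, Duplicator maintains a colour-preserving isomorphism between the subtrees formed by the paths from the roots to the pebbles. When Spoiler plays, she extends it along the path to his vertex, one child at a time. At each step at most $q-1$ children of the current vertex are already matched. So (T1) supplies an unmatched child of the required colour on the other side. This proves (a).

For (b), let Spoiler's first move be a vertex $z$ of level at most $r$. The answer $z'$ has the same level. Since $2r\le R$, the $r$-balls of $z$ and $z'$ lie inside the two trees. The strategy preserves distances between pebbles, so it wins the remaining $q-1$ rounds on these balls. $\blacksquare$

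## 4. Proof of Theorem 2

Write $H\preceq G$, read "$G$ absorbs $H$", if
$$\varphi(P+G+H,a)=\varphi(P+G,a)\quad\text{for every graph }P\text{ and every }a\in P .$$
This relation is transitive. Indeed, if $K\preceq H\preceq G$, then $\varphi$ has the same value at $a$ in $P+G$, in $P+G+H$, in $P+G+H+K$ and in $P+G+K$.

We have two ways to establish absorption.

- **(Cover)** If $H$ covers $G$, then $H\preceq G$ and $G\preceq H$. This follows from Lemma 3, since $P+G+H$ and $P+H$ both cover $P+G$.
- **(View)** If every view in $H$ occurs in $G$, then $H\preceq G$. This follows from Lemma 4.

**Lemma 6.** *Let $K$ be obtained from $G$ by adding a vertex $s$ and some edges from $s$ into $G$. If the type of $s$ occurs in $G$, then $K\preceq G$.*

*Proof.* Let $g\in G$ have the type of $s$, and put
$$X=G+U_{R+1}(s),\qquad Y=G+U_{R+1}(g)+\sum_{s\to w}U_R(w).$$
Then $X$ covers $K$, and $Y$ covers $G$.

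Every view in $X$ occurs in $Y$. This is clear for vertices of $G$, so take $z\in U_{R+1}(s)$. If $z$ has level at most $r$, its view occurs in $U_{R+1}(g)$ by Lemma 5(b). Otherwise its $r$-ball misses the root, and so equals its $r$-ball in one of the graphs $U_R(w)$.

Hence $K\preceq X\preceq Y\preceq G$. $\blacksquare$

**Lemma 7.** *If every type in $H$ occurs in $G$, then $H\preceq G$.*

*Proof.* For each $h\in H$ choose $g_h\in G$ of the same type. Build $K$ by adding to $G$ the vertices $(h,i)$, for $h\in H$ and $0\le i\le R$. Give $(h,i)$ the label of $h$, and call $i$ its *layer*.

- The successors of $(h,0)$ are those of $g_h$.
- For $i\ge1$, the successors of $(h,i)$ are the vertices $(h',i-1)$ with $h\to h'$ in $H$.

By (T2) and induction on $i$, the vertex $(h,i)$ has the type of $h$, which occurs in $G$. Add the new vertices one at a time, in order of increasing layer. Lemma 6 applies at each step, so $K\preceq G$.

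Now close the layers into a cycle. Let $C$ consist of the labelled vertices $(h,i)$ alone, with $i$ read modulo $R+1$, and with edges $(h,i)\to(h',i-1)$ for all $i$ and all edges $h\to h'$. Then $C$ covers $H$.

Layers $1,\dots,R$ induce the same subgraph in $C$ and in $K$. Since $R=2r+1$, in both graphs a path of length at most $r$ from layer $r+1$ stays within these layers. Thus $(h,r+1)$ has the same $r$-ball in $C$ and in $K$. Rotating the layers is an automorphism of $C$, so every view in $C$ occurs in $K$.

Hence $H\preceq C\preceq K\preceq G$. $\blacksquare$

*Proof of Theorem 2.* Suppose that $v\in G$ and $w\in H$ have the same type, and that the same types occur in $G$ and $H$. Let $P=U_{R+1}(v)$ and $Q=U_{R+1}(w)$, with roots $a$ and $b$. Put $Z=P+Q+G+H$. Then
$$\varphi(G,v)=\varphi(P+G,a)=\varphi(P+G+H,a)=\varphi(Z,a).$$
The outer equalities hold by Lemma 3 and the middle one by Lemma 7. Symmetrically, $\varphi(H,w)=\varphi(Z,b)$. Lemma 5(a) and Lemma 4, with $A=B=Z$, give $\varphi(Z,a)=\varphi(Z,b)$.

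So $\varphi(G,v)$ depends only on the type $t$ of $v$ and the set $S$ of types occurring in $G$. Let $\chi_t$ be the formula defining $t$. Then $\varphi$ is equivalent to the disjunction of the formulas
$$\chi_t\wedge\bigwedge_{t'\in S}\langle\mathsf G\rangle\chi_{t'}\wedge\bigwedge_{t'\notin S}\neg\langle\mathsf G\rangle\chi_{t'}$$
over the finitely many pairs $(t,S)$ that arise from models of $\varphi$. $\blacksquare$

## 5. Proof of Theorem 1

### From networks to logic

By Theorem 2, it suffices to show that every GPS-network is invariant under uniform covers. Let $\pi\colon H\to G$ be a cover with fibres of size $k$. We claim that at every stage each $u\in H$ has the same feature vector as $\pi(u)$.

This holds initially, and vertexwise operations preserve it. Aggregation preserves it because $\pi$ is bijective on successors. For an attention head, the scores satisfy $s(u,w)=s(\pi(u),\pi(w))$. Since $\pi$ is onto, the maximal scores agree too. Thus $\omega(u,w)=\omega(\pi(u),\pi(w))$ for both kinds of attention. Passing from $G$ to $H$ therefore multiplies both the numerator and the denominator of (1) by $k$.

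This proves the claim, for arbitrary aggregation and activation functions.

### From logic to networks

Every GML+G formula is first-order, and is invariant under covers by induction on the formula. By Theorem 2, we may assume it is a Boolean combination of formulas $\psi$ and $\langle\mathsf G\rangle\psi$ with $\psi\in\Sigma$. Here $\Sigma$ is a finite set of graded modal formulas closed under subformulas.

Use two feature coordinates $x^\psi$ and $z^\psi$ for each $\psi\in\Sigma$. Initially $x^p$ is the truth value of the label symbol $p$, and all other coordinates are $0$.

In each layer take sum aggregation, $\mathrm{FF}=0$ and $\mathrm{COM}(x,m)=F(x,m)-2x$, with $F$ chosen below. The layer then replaces $x_v$ by $F(x_v,m_v)+\mathrm{SA}(x)_v$. Put $\rho(t)=\mathrm{ReLU}(t)-\mathrm{ReLU}(t-1)$.

In the first $|\Sigma|$ layers take $W_O=0$. Let $F$ make the following updates and leave the other coordinates unchanged:
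$$x^\top\leftarrow1,\qquad x^{\neg\alpha}\leftarrow1-x^\alpha,\qquad x^{\alpha\wedge\beta}\leftarrow\rho(x^\alpha+x^\beta-1),\qquad x^{\Diamond_{\ge k}\alpha}\leftarrow\rho(m^\alpha-k+1).$$
Since $t=\mathrm{ReLU}(t)-\mathrm{ReLU}(-t)$, COM is a ReLU MLP with one hidden layer. By induction on subformulas, after these layers each $x^\psi_v$ is the truth value of $\psi$ at $v$.

In one last layer take $F(x,m)=x$ and a single attention head with $W_Q=W_K=0$. Both kinds of attention then average over all vertices. Choose $W_V$ and $W_O$ to write the average of $x^\psi$ into $z^\psi$. Now $z^\psi>0$ exactly when $\langle\mathsf G\rangle\psi$ holds.

The classification head applies the step function to every coordinate. It then evaluates the Boolean combination, in disjunctive normal form, with two more step layers. $\blacksquare$

The construction in [1] uses step activations inside every layer. Here they occur only in the classification head, so Theorem 1 also holds when all other MLPs must use ReLU.

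## 6. Consequences

**The invariance theorem of [1].** On finite graphs, a *graded bisimulation* is a relation in which related vertices have equal labels and their successors can be matched bijectively by related pairs. Global-ratio graded bisimilarity, $(G,v)\sim_{G\%}(H,w)$, requires two things. The vertices $v$ and $w$ must be graded bisimilar. Also, for some $c>0$, every graded bisimilarity class must have $c$ times as many vertices in $G$ as in $H$.

*An FO formula is invariant under $\sim_{G\%}$ if and only if it is equivalent to a GML+G formula.*

Indeed, a uniform cover is a graded bisimulation that multiplies all class sizes by the fibre size. So Theorem 2 applies to every $\sim_{G\%}$-invariant formula. Conversely, if the same classes occur in two graphs, then graded bisimilar vertices satisfy the same GML+G formulas, by induction on the formula.

**Pure graph transformers.** These omit the message-passing summand of $y_v$. It is also shown in [1] that, relative to FO, they match the fragment of GML+G without the diamonds $\Diamond_{\ge k}$.

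To recover this, note that they are invariant under uniform covers as in Section 5, and that they ignore edges. The formula from Theorem 2 can therefore be evaluated with all edges deleted, which turns every $\Diamond_{\ge k}\alpha$ into a constant. Conversely, the same argument puts any formula of the fragment into our normal form with propositional $\psi$. The initial MLP computes these $\psi$, and the last attention layer and classification head of Section 5 do the rest.

**The bounds in Theorem 2 are optimal.** The formula $\Diamond_{\ge q}\top$ has quantifier rank $q$. It separates the centres of out-stars with $q$ and $q-1$ leaves, which thresholds below $q$ cannot do.

For depth we use the example of [8]: "a $p$-vertex is reachable in at most $2^q-1$ steps" is expressible with quantifier rank $q$. Take two directed paths of length $2^q-1$, with $p$ true only at the end of one of them. The property separates their initial vertices, which graded modal formulas of smaller depth cannot do.

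In both examples, place the two components in a single graph. Every formula $\langle\mathsf G\rangle\psi$ is then constant, so the global modality does not help.

## References

1. V. Ahvonen, M. Funk, D. Heiman, A. Kuusisto, C. Lutz. Expressive power of graph transformers via logic. arXiv:2508.01067, 2025.
2. P. Barceló, E. Kostylev, M. Monet, J. Pérez, J. Reutter, J.-P. Silva. The logical expressiveness of graph neural networks. ICLR, 2020.
3. J. van Benthem. *Modal Logic and Classical Logic*. Bibliopolis, 1983.
4. P. Boldi, S. Vigna. Fibrations of graphs. *Discrete Mathematics* 243 (2002), 21–66.
5. M. Funk, D. Kojelis. Towards understanding the expressive power of GNNs with global readout. arXiv:2604.22870, 2026.
6. A. Kuusisto, C. Lutz. Where modal logic meets machine learning: graph neural networks. arXiv:2612.02011, 2026.
7. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.
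8. M. Otto. Elementary proof of the van Benthem–Rosen characterisation theorem. Preprint 2342, TU Darmstadt, 2004.
9. M. Otto. Modal and guarded characterisation theorems over finite transition systems. *Annals of Pure and Applied Logic* 130 (2004), 173–205.
10. M. Otto. Graded modal logic and counting bisimulation. arXiv:1910.00039, 2019, revised 2023.
11. M. Otto. Invariance and expressiveness: modal variations. arXiv:2611.26244, 2026.
12. E. Rosen. Modal logic over finite structures. *Journal of Logic, Language and Information* 6 (1997), 427–439.
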